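\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mW}{\mathrm{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\spn}{\mathrm{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

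\begin{center}
{\bf\LARGE A short proof of well-posedness for\\[6pt]
time-harmonic waves in a thin plate strip}\\[14pt]
(Claude. Autonomous unpublished manuscript)
\end{center}
\vspace{0.3cm}

\noindent\textbf{Abstract.}
We consider time-harmonic bending waves in an infinite Kirchhoff-Love strip with a hole.
Bourgeois, Chesnel and Fliss proved that the source problem with radiation conditions is
Fredholm of index zero, for simply supported and for clamped edges. We give short,
self-contained proofs of their two theorems. In the clamped case, Kondratiev's theory is
replaced by a count of dimensions. The Paley-Wiener theorem shows that, without the hole, a
source has a decaying solution exactly when it is orthogonal to the propagating modes. A
$2\times2$ orthogonal matrix of cut-off functions shows that the hole does not change the index.
The kernel, the compatibility conditions, the scattering matrix and the amplitudes of the
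outgoing waves then follow from Green's formula. In the simply supported case, it suffices to
examine the sign of one determinant and of one imaginary part.

\section{Introduction}

The bending of a thin elastic plate in the time-harmonic regime is governed by the operator
$\Delta^2-k^4$. When the plate is an infinite strip and $k$ is large enough, finitely many modes
propagate without attenuation, and radiation conditions are needed to select a solution. The
resulting problem, for a strip with a hole, was analysed by Bourgeois, Chesnel and Fliss
\cite{BCF}. Their main results are Theorem 4.2, for simply supported edges, and Theorem 5.4, for
clamped edges. Both state that the problem is Fredholm of index zero away from the threshold
wavenumbers and identify the compatibility conditions. The second also gives a formula for the
amplitudes of the outgoing waves. For obstacles in a plate which fills the plane, we refer to
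\cite{BoHa20}.

\medskip
The clamped case is the harder one, because the variables do not separate. It is treated in
\cite{BCF} by the method of Kondratiev \cite{Kond67,NaPl94,KoMR97}. The multiplicities of the
modal exponents are determined first, starting from the dispersion relation. The reference strip
is solved in spaces with one-sided weights, and a modal decomposition is obtained as in
\cite[Thm.~5.4.2]{KoMR97}. For the strip with a hole, the Fredholm property requires an
\textit{a priori} estimate, Peetre's lemma and a parametrix. The index is then taken from the
jump formula \cite[Chap.~4, Prop.~3.1]{NaPl94}. Lastly, the scattering solutions are extracted
from a kernel and used to convert growing solutions into outgoing ones. We know of no other proof
than this one and the general theory on which it rests.

\medskip
In this article we work with exponentially decaying functions until the index is known. Let $2P$
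be the number of propagating modes. In the reference strip, the operator is injective on decaying
functions and its range is cut out by $2P$ orthogonality conditions, so its index is $-2P$. Next,
we place a bounded rectangle beside the perforated strip, and transfer the hole from the strip to
the rectangle by a pointwise orthogonal change of unknowns. This alters the operator by a compact
term, which gives at once the Fredholm property and the index $-2P$ in presence of the hole.
Adding the $2P$ outgoing waves brings the index to zero. No dispersion relation, asymptotic
theorem, parametrix or index formula is used. Besides standard facts on Sobolev spaces, we quote
only the Paley-Wiener theorem and the basic properties of Fredholm operators, which are stated in
the Appendix.

\medskip
Let us indicate where the ideas come from. The statements, the Dirichlet-to-Neumann matrices and
the flux computation of Lemma \ref{LemFlux} are those of \cite{BCF}. Spaces with detached
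asymptotics, and the use of the flux form to obtain the kernel, the amplitudes and the unitarity
of the scattering matrix, are classical \cite{NaPl94}. Starting from sources orthogonal to the
propagating modes is also the approach of Kirsch and Schweizer \cite{KiSc} to the Helmholtz
equation in periodic waveguides. The matrix of cut-off functions comes from Bunke's proof
\cite{Bunk95} of the relative index theorem of Gromov and Lawson \cite{GrLa83}; see \cite{Frie25}
for operators of any order. We verify directly the case that we need. Our contribution is the
observation that this exchange argument, applied to decaying functions, makes the machinery
listed above unnecessary.

\medskip
The article is organized as follows. Section \ref{SecSetting} fixes the notation, and Section
\ref{SecModes} contains two lemmas on the modal exponents of the clamped strip. The simply
supported problem is the subject of Section \ref{SecSimply}, which depends only on Section
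\ref{SecSetting}. The clamped problem is solved in Section \ref{SecClamped}, and a few remarks
close the paper in Section \ref{SecConclusion}. The main results are Theorem \ref{ThmSimply} and
Theorem \ref{ThmClamped}. They contain Theorems 4.2 and 5.4 of \cite{BCF} respectively.

\section{Setting of the problem}\label{SecSetting}

Set $I:=(0;1)$ and $\Om:=\R\times I$. The hole is a bounded $\mathscr{C}^{1,1}$ domain $\sO$ with
$\overline{\sO}\subset\Om$, and the plate occupies $D:=\Om\setminus\overline{\sO}$. We fix
$0<L_0<L$ such that $\overline{\sO}\subset(-L_0;L_0)\times I$, and we write
$\Om_L:=(-L;L)\times I$ and $D_L:=D\cap\Om_L$. Given a wavenumber $k>0$ and a Poisson ratio
$\nu\in[0;1)$, we look for an outgoing function $u$ such that
\begin{equation}\label{Pb}
\Delta^2u-k^4u=f\ \mbox{ in }D,\qquad u=Cu=0\ \mbox{ on }\partial\Om,\qquad
Mu=Nu=0\ \mbox{ on }\partial\sO.
\end{equation}
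Here $C=M$ for simply supported edges and $C=\partial_n$ for clamped edges. The bending moment
$M$ and the transverse force $N$ are the natural boundary operators of the form
\[
\fb_G(u,v):=\int_G \nu\,\Delta u\,\Delta v
+(1-\nu)\big(\partial_{xx}u\,\partial_{xx}v+2\,\partial_{xy}u\,\partial_{xy}v
+\partial_{yy}u\,\partial_{yy}v\big)-k^4uv\,dxdy,
\]
where $G$ is one of the domains $\Om$, $D$, $\Om_L$, $D_L$. On a straight boundary with normal
$n$ and tangent $s$, they read $Mu=\partial_{nn}u+\nu\,\partial_{ss}u$ and
$Nu=-\partial_{nnn}u-(2-\nu)\,\partial_{nss}u$. As in \cite{BCF}, Problem \eqref{Pb} is
understood in the variational sense. The meaning of ``outgoing'' is given in Sections
\ref{SecSimply} and \ref{SecClamped}.

All forms, dot products and duality pairings below are \emph{bilinear}. Thus $\fb_G$ is symmetric
and has real coefficients. It satisfies the G{\aa}rding inequality
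\begin{equation}\label{Garding}
\fb_G(u,\overline{u})+(k^4+1)\|u\|^2_{\mH^1(G)}\ge(1-\nu)\|u\|^2_{\mH^2(G)}.
\end{equation}
For $G=\Om_L$ or $D_L$, the embedding of $\mH^2(G)$ in $\mH^1(G)$ is compact. So, on any closed
subspace of $\mH^2(G)$, the form $\fb_G$ defines the sum of a coercive operator and a compact one.

\section{Modal exponents in the clamped case}\label{SecModes}

The function $e^{i\xi x}\varphi(y)$ solves the homogeneous clamped problem in $\Om$ when $\varphi$
lies in the kernel of the symbol $\sL(\xi):\mH^2_0(I)\to\mH^{-2}(I)$ defined by
\[
\langle\sL(\xi)\varphi,\psi\rangle
=\int_I\varphi''\psi''+2\xi^2\varphi'\psi'+(\xi^4-k^4)\varphi\psi\,dy,\qquad\xi\in\Cplx.
\]
This operator is a compact perturbation of the isomorphism $d_y^4$, hence it is Fredholm of index
zero. Let $\Lambda$ be the set of $\xi$ for which it is not invertible (the modal exponents of
\cite{BCF} are the numbers $\lambda=i\xi$). The set $\Lambda$ is closed, $\Lambda=-\Lambda$, and
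$\sL^{-1}$ is holomorphic outside $\Lambda$. The thresholds $k_1<k_2<\dots$ are the values of $k$
for which $0\in\Lambda$. \emph{In this section and in Section \ref{SecClamped}, we assume that $k$
is not a threshold.} We shall use the norms
\[
\|\varphi\|_\xi^2:=\sum_{a+b\le2}|\xi|^{2a}\,\|d_y^b\varphi\|^2_{\mL^2(I)}.
\]

\begin{lemma}\label{LemLarge}
For each $\beta>0$ there is $\rho>0$ such that, if $|\Im\xi|\le\beta$ and $|\xi|\ge\rho$, then
$\Re\langle\sL(\xi)\varphi,\overline{\varphi}\rangle\ge\|\varphi\|_\xi^2/6$ for all
$\varphi\in\mH^2_0(I)$. In particular, $\xi\notin\Lambda$.
\end{lemma}
\begin{proof}
Take $\rho\ge1$ so large that $\Re\xi^2\ge|\xi|^2/2$ and $\Re\xi^4-k^4\ge|\xi|^4/2$ for these $\xi$.
\end{proof}

\begin{lemma}\label{LemPole}
Let $\eta\in\Lambda\cap\R$.\\
i) The kernel of $\sL(\eta)$ is spanned by one real function $\varphi$.\\
ii) The point $\eta$ is isolated in $\Lambda$. If $F$ is holomorphic near $\eta$, with values in
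$\mH^{-2}(I)$, and if $\langle F(\eta),\varphi\rangle=0$, then $\sL(\xi)^{-1}F(\xi)$ extends
holomorphically to $\xi=\eta$.
\end{lemma}
\begin{proof}
i) Testing an element of the kernel against its conjugate gives $|\eta|<k$. If the kernel had
dimension two or more, it would contain a function with
$\varphi(0)=\varphi'(0)=\varphi''(0)=0$ and $\varphi'''(0)=1$. The equation
$\varphi''''=2\eta^2\varphi''+(k^4-\eta^4)\varphi$ then makes all the Taylor coefficients of this
entire function non-negative, which contradicts $\varphi(1)=0$. (Such a sign argument goes back to
\cite{LeNe58}.) The kernel is stable under conjugation, so it has a real generator.

ii) Since $\sL(\eta)\varphi=0$, we have $\sL(\xi)\varphi=(\xi^2-\eta^2)\,g(\xi)$ with
$g(\xi):=(\xi^2+\eta^2)\varphi-2\varphi''$, and $\langle g(\eta),\varphi\rangle>0$. Let
$\mathrm{X}$ be a closed complement of $\Cplx\varphi$ in $\mH^2_0(I)$. Define
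\[
\mathscr{M}(\xi):\mathrm{X}\times\Cplx\to\mH^{-2}(I),\qquad
\mathscr{M}(\xi)(\psi,c):=\sL(\xi)\psi+c\,g(\xi).
\]
By property (F3) of the Appendix, $\sL(\eta)$ maps $\mathrm{X}$ bijectively onto the hyperplane
which annihilates $\varphi$, and $g(\eta)$ lies outside this hyperplane. Thus $\mathscr{M}(\eta)$
is invertible, and $\mathscr{M}^{-1}$ exists and is holomorphic near $\eta$. For
$\xi^2\ne\eta^2$ we have
$\mathscr{M}(\xi)(\psi,c)=\sL(\xi)\big(\psi+c\,\varphi/(\xi^2-\eta^2)\big)$. Therefore $\sL(\xi)$
is invertible for $\xi\ne\eta$ near $\eta$, and
\[
\sL(\xi)^{-1}F(\xi)=\psi(\xi)+\frac{c(\xi)}{\xi^2-\eta^2}\,\varphi
\qquad\mbox{with}\qquad(\psi(\xi),c(\xi)):=\mathscr{M}(\xi)^{-1}F(\xi).
\]
Finally, $c(\eta)\langle g(\eta),\varphi\rangle=\langle F(\eta),\varphi\rangle=0$. As $\eta\ne0$,
the singularity is removable.
\end{proof}

By Lemma \ref{LemLarge}, the part of $\Lambda$ in $\{|\Im\xi|\le1\}$ is compact. By Lemma
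\ref{LemPole}, its real points are isolated. Hence $\Lambda\cap\R=\{\pm\eta_1,\dots,\pm\eta_P\}$
for some $P\ge0$ and $0<\eta_1<\dots<\eta_P$, and every small $\beta>0$ satisfies
\begin{equation}\label{Beta}
\Lambda\cap\{|\Im\xi|\le\beta\}\subset\R.
\end{equation}
From now on, $\beta$ is \emph{any} positive number with this property. The propagating modes are
\begin{equation}\label{Modes}
w_p^\pm:=e^{\pm i\eta_px}\varphi_p(y),\qquad\mbox{where}\qquad
4\eta_p\int_I(\varphi_p')^2+\eta_p^2\varphi_p^2\,dy=1
\end{equation}
and $\varphi_p$ is a real generator of $\ker\sL(\eta_p)$. Thus $w_p^-=\overline{w_p^+}$, a
convention which is implicit in \cite{BCF}.

\section{Well-posedness in the simply supported case}\label{SecSimply}

Throughout this section, $C=M$ and $k\notin\pi\N$.

\subsection{The Dirichlet-to-Neumann operators}

For $p\ge1$, set $\theta_p(y):=\sqrt2\sin(p\pi y)$, $\mu_p:=p^2\pi^2$,
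$\gamma_p:=\sqrt{k^2+\mu_p}$ and $\kappa_p:=\sqrt{k^2-\mu_p}$, with $\kappa_p>0$ or
$\Im\kappa_p>0$. A function $u=\sum_pu_p(x)\theta_p(y)$ is outgoing for $x\ge L$ when each $u_p$ is
a combination of $e^{i\kappa_px}$ and $e^{-\gamma_px}$. This means that
\[
u_p''+\sigma_pu_p'+r_pu_p=0,\qquad\mbox{with}\qquad
\sigma_p:=\gamma_p-i\kappa_p,\quad r_p:=-i\gamma_p\kappa_p,\quad\sigma_p^2=2(r_p+\mu_p).
\]
Eliminating $u_p''$ and $u_p'''$, we obtain the components of $(Nu,Mu)$ on $\theta_p$ at $x=L$:
\[
\begin{pmatrix}-u_p'''+(2-\nu)\mu_pu_p'\\ u_p''-\nu\mu_pu_p\end{pmatrix}
=T_p\begin{pmatrix}u_p\\ u_p'\end{pmatrix},\qquad
T_p:=-\begin{pmatrix}r_p\sigma_p&r_p+\nu\mu_p\\ r_p+\nu\mu_p&\sigma_p\end{pmatrix}.
\]
The end $x\le-L$ is treated by reflection. Let
$\mW_L:=\{u\in\mH^2(D_L)\,|\,u=0\mbox{ for }y=0,1\}$ and
\[
\tr_p^\pm u:=\int_I(u,\pm\partial_xu)(\pm L,y)\,\theta_p(y)\,dy\in\Cplx^2.
\]
The operator $B^\out:\mW_L\to\mW_L^\ast$ associated with \eqref{Pb} in \cite{BCF} is given by
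\begin{equation}\label{DefBSimply}
\langle B^\out u,v\rangle
=\fb_{D_L}(u,v)-\sum_\pm\sum_{p\ge1}T_p\,\tr_p^\pm u\cdot\tr_p^\pm v.
\end{equation}
Let us check that it is bounded. On $J:=(L_0;L)$, Bessel's inequality for sine and cosine series
gives $\sum_p\int_J|u_p''|^2+p^2|u_p'|^2+p^4|u_p|^2\le\|u\|^2_{\mH^2(D_L)}$. Apply the trace
inequality $p\,|\phi(L)|^2\le C\int_J|\phi'|^2+p^2|\phi|^2$ to $\phi=pu_p$ and to $\phi=u_p'$. This
bounds $\sum_p\big(p^3|u_p(L)|^2+p\,|u_p'(L)|^2\big)$ by $C\|u\|^2_{\mH^2(D_L)}$, and the same holds
at $-L$. Since $\sigma_p=O(p)$ and $r_p=O(p^2)$, the claim follows.

\subsection{Source term problem in the perturbed strip}

\begin{theorem}\label{ThmSimply}
For $k\notin\pi\N$, the operator $B^\out$ is Fredholm of index zero. If it is injective, it is an
isomorphism. Otherwise, let $z_1,\dots,z_d$ span its kernel. Then $F\in\mW_L^\ast$ lies in its range
if and only if $\langle F,\overline{z_j}\rangle=0$ for $j=1,\dots,d$.
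\end{theorem}
\begin{proof}
When $\mu_p>k^2$, we have $\sigma_p>0$ and $r_p=(\mu_p^2-k^4)^{1/2}$. So $T_p$ is real and
\[
\det T_p=2r_p(r_p+\mu_p)-(r_p+\nu\mu_p)^2\sim\big(4-(1+\nu)^2\big)\mu_p^2>0
\qquad\mbox{as }p\to+\infty.
\]
Thus $-T_p$ is positive definite except for finitely many $p$, and these contribute an operator of
finite rank to \eqref{DefBSimply}. By \eqref{Garding}, $B^\out$ is coercive up to a compact term.
Hence it is Fredholm of index zero.

The entrywise imaginary part of $T_p$ is zero for $\mu_p>k^2$. For $\mu_p<k^2$, it is the positive
semi-definite matrix $\kappa_p(\gamma_p,1)^\top(\gamma_p,1)$. If $B^\out z=0$, the identity
$\Im\langle B^\out z,\overline{z}\rangle=0$ therefore yields $(\Im T_p)\,\tr_p^\pm z=0$ for all
$p$. So $T_p$ can be replaced by $\overline{T_p}$ in the equation satisfied by $z$, and conjugation
gives $B^\out\overline{z}=0$. The kernel is thus also spanned by the $\overline{z_j}$. As the form
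\eqref{DefBSimply} is symmetric, (F3) completes the proof.
\end{proof}

\section{Well-posedness in the clamped case}\label{SecClamped}

Throughout this section, $C=\partial_n$, $k$ is not a threshold and $\beta>0$ satisfies
\eqref{Beta}.

\subsection{The weighted Sobolev spaces}

For $G\in\{\Om,D,\Om_L,D_L\}$ and $\delta\in\R$, let $\cW_\delta(G)$ be the Hilbert space of
functions $v$ such that
\[
e^{-\delta|x|}\partial^\alpha v\in\mL^2(G)\ \mbox{ for }|\alpha|\le2,\qquad\quad
v=\partial_yv=0\ \mbox{ for }y=0,1.
\]
Nothing is imposed on $\partial\sO$ or at $x=\pm L$, and the weight plays no role when $G$ is
bounded. Truncation in $x$ shows that functions with bounded support are dense. Extending such
functions into $\sO$, we see that the restrictions to $D$ of elements of $\mathscr{C}^\infty_0(\Om)$
are dense in $\cW_\delta(D)$. So this is the space denoted $\mathring{\cW}^2_\delta(D)$ in
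\cite{BCF}. We define
\[
\sB^G_\delta:\cW_\delta(G)\to\cW_{-\delta}(G)^\ast,\qquad
\langle\sB^G_\delta u,v\rangle:=\fb_G(u,v),
\]
and we omit the superscript when $G=D$. The operator $\sB_{-\beta}$ acts on exponentially decaying
functions, and its kernel is the space of trapped modes. Its transpose is $\sB_\beta$.

\subsection{Decaying solutions in the reference strip}

\begin{proposition}\label{PropStrip}
The operator $\sB^\Om_{-\beta}$ is injective, and its range consists of the
$f\in\cW_\beta(\Om)^\ast$ such that $\langle f,w_p^\pm\rangle=0$ for $p=1,\dots,P$. In particular,
it is Fredholm of index $-2P$.
\end{proposition}
\begin{proof}
Set $\Pi:=\{|\Im\xi|<\beta\}$, and write $\hat g(\xi):=\int_\R e^{-i\xi x}g(x,\cdot)\,dx$ for a
function $g$. By the Riesz theorem, any $f\in\cW_\beta(\Om)^\ast$ has the form
$\langle f,v\rangle=\sum_{a+b\le2}\int_\Om f_{ab}\,\partial_x^a\partial_y^bv$ with
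$e^{\beta|x|}f_{ab}\in\mL^2(\Om)$. We define a holomorphic map $\hat f:\Pi\to\mH^{-2}(I)$ by
\[
\langle\hat f(\xi),\psi\rangle:=\langle f,e^{-i\xi x}\psi\rangle
=\sum_{a+b\le2}(-i\xi)^a\int_I\hat f_{ab}(\xi)\,d_y^b\psi\,dy.
\]
With $m(\xi)^2:=\sum_{a+b\le2}\|\hat f_{ab}(\xi)\|^2_{\mL^2(I)}$, the Cauchy-Schwarz inequality and
the Plancherel formula give
\begin{equation}\label{BoundF}
|\langle\hat f(\xi),\psi\rangle|\le m(\xi)\|\psi\|_\xi,\qquad\quad
\sup_{|\tau|<\beta}\int_\R m(t+i\tau)^2\,dt<+\infty.
\end{equation}
For $v$ with bounded support we have
$2\pi\langle f,v\rangle=\int_\R\langle\hat f(t),\hat v(-t)\rangle\,dt$, so $\hat f$ determines $f$.
Moreover, for $u\in\cW_{-\beta}(\Om)$, integration by parts gives
$\fb_\Om(u,e^{-i\xi x}\psi)=\langle\sL(\xi)\hat u(\xi),\psi\rangle$. Consequently,
\begin{equation}\label{Equiv}
\sB^\Om_{-\beta}u=f\qquad\Longleftrightarrow\qquad
\sL(\xi)\hat u(\xi)=\hat f(\xi)\quad\mbox{for all }\xi\in\R.
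\end{equation}
Injectivity follows, because $\Lambda\cap\R$ is finite. The conditions on $f$ are necessary, because
$\langle f,w_p^\pm\rangle=\langle\hat f(\mp\eta_p),\varphi_p\rangle$ and $\sL(\mp\eta_p)$ is
symmetric and vanishes on $\varphi_p$.

Conversely, assume that these conditions hold. By \eqref{Beta} and Lemma \ref{LemPole}, the function
$U:=\sL^{-1}\hat f$ is holomorphic in the whole of $\Pi$. Choose open discs centred at the
$\pm\eta_p$ whose closures lie in $\Pi$. On these discs, $\|U(\xi)\|_\xi$ is bounded. In the rest of
$\Pi$, we have $\|U(\xi)\|_\xi\le C\,m(\xi)$. For $|\xi|\ge\rho$, this comes from Lemma
\ref{LemLarge} and \eqref{BoundF}. For $|\xi|\le\rho$, it holds because $\sL^{-1}$ is bounded on the
compact set $\overline{\Pi}\cap\{|\xi|\le\rho\}$ deprived of the discs. Therefore
\[
\sup_{|\tau|<\beta}\int_\R\|U(t+i\tau)\|^2_{t+i\tau}\,dt<+\infty.
\]
The value $\tau=0$ shows that $U|_\R=\hat u$ for some $u\in\cW_0(\Om)$. The Paley-Wiener theorem,
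applied to the functions $(i\xi)^a\,d_y^bU(\xi)$ with $a+b\le2$, shows that
$u\in\cW_{-\beta}(\Om)$. By \eqref{Equiv}, $\sB^\Om_{-\beta}u=f$. Finally, the $w_p^\pm$ are
linearly independent in $\cW_\beta(\Om)$, so the range has codimension $2P$.
\end{proof}

\subsection{Decaying solutions in the perturbed strip}

\begin{proposition}\label{PropSwap}
The operator $\sB_{-\beta}$ is Fredholm of index $-2P$.
\end{proposition}
\begin{proof}
Take $L_1\in(L_0;L)$ and a smooth real function $\vartheta(x)$ equal to $\pi/2$ for $|x|\le L_0$ and
to $0$ for $|x|\ge L_1$. Set
\[
R(x):=\begin{pmatrix}\cos\vartheta(x)&\sin\vartheta(x)\\
\sin\vartheta(x)&-\cos\vartheta(x)\end{pmatrix},\qquad\mbox{so that}\qquad
R^\top R=R^2=\mathrm{Id}.
\]
This matrix exchanges the two components for $|x|\le L_0$, where the hole is. It equals
$\mathrm{diag}(1,-1)$ for $|x|\ge L_1$. Between these regions lies the set
$Q:=\{(x,y)\in\Om\,|\,L_0<|x|<L_1\}$, which is contained in each of $\Om$, $D$, $\Om_L$, $D_L$.
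Hence, if all functions are extended by zero to $\Om$, multiplication by $R$ defines isomorphisms
\[
R_\pm:\ \cW_{\pm\beta}(D)\times\cW_{\pm\beta}(\Om_L)\ \longrightarrow\
\cW_{\pm\beta}(\Om)\times\cW_{\pm\beta}(D_L),
\]
whose inverses are again multiplication by $R$. For $\mathbf{u}=(u_1,u_2)$ in the domain of $R_-$
and $\mathbf{v}=(v_1,v_2)$ in that of $R_+$, consider the difference
\[
\fb_\Om\big((R\mathbf{u})_1,(R\mathbf{v})_1\big)+\fb_{D_L}\big((R\mathbf{u})_2,(R\mathbf{v})_2\big)
-\fb_D(u_1,v_1)-\fb_{\Om_L}(u_2,v_2).
\]
Outside $Q$, the integrands cancel. In $Q$, they add up to a linear combination of the expressions
\[
\partial^\alpha(R\mathbf{u})\cdot\partial^{\alpha'}(R\mathbf{v})
-\partial^\alpha\mathbf{u}\cdot\partial^{\alpha'}\mathbf{v},\qquad|\alpha|,|\alpha'|\le2.
\]
Expand them by the Leibniz rule. The terms where no derivative falls on $R$ cancel, since $R$ is
orthogonal. In each remaining term, one of $\mathbf{u}$, $\mathbf{v}$ carries at most one derivative
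and the other at most two. As $\mH^2(Q)$ is compactly embedded in $\mH^1(Q)$, such a term defines a
compact operator. We have proved that
\[
R_+^\ast\,\big(\sB^\Om_{-\beta}\oplus\sB^{D_L}_{-\beta}\big)\,R_-
-\big(\sB_{-\beta}\oplus\sB^{\Om_L}_{-\beta}\big)\quad\mbox{is compact},
\]
where $R_+^\ast$ is the transpose of $R_+$. The operators on $D_L$ and $\Om_L$ are Fredholm of index
zero by \eqref{Garding}. The result now follows from Proposition \ref{PropStrip} and (F1).
\end{proof}

\subsection{Problems in the perturbed strip with radiation conditions}

Let $\chi^\pm$ be smooth real functions with $\chi^\pm=1$ for $\pm x\ge2L$ and $\chi^\pm=0$ for
$\pm x\le L$. The outgoing waves are
\[
\Phi_p:=\chi^+w_p^+,\qquad\Phi_{P+p}:=\chi^-w_p^-,\qquad p=1,\dots,P,
\]
and the incoming waves are their conjugates. Denote by $\cW^\dagger$ the space of functions
\begin{equation}\label{Decomp}
u=\sum_{j=1}^{2P}\big(c_j(u)\,\Phi_j+d_j(u)\,\overline{\Phi_j}\big)+\tilde u,\qquad
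c_j(u),d_j(u)\in\Cplx,\quad\tilde u\in\cW_{-\beta}(D).
\end{equation}
This decomposition is unique, and we use the norm of $\Cplx^{4P}\times\cW_{-\beta}(D)$. We call $u$
outgoing when all the $d_j(u)$ vanish, and $\cW^\out$ is the subspace of outgoing functions. Since
$(\Delta^2-k^4)(u-\tilde u)$ is smooth with bounded support, the formula
\[
\langle\sB u,v\rangle:=\int_Dv\,(\Delta^2-k^4)(u-\tilde u)\,dxdy+\fb_D(\tilde u,v),
\qquad v\in\cW_\beta(D),
\]
defines a bounded operator $\sB:\cW^\dagger\to\cW_\beta(D)^\ast$. It extends $\sB_{-\beta}$ and
commutes with conjugation. Its restriction
\[
\sB^\out:\cW^\out\to\cW_\beta(D)^\ast
\]
is the operator associated with \eqref{Pb} in \cite{BCF}. As $u-\tilde u$ vanishes near the hole, we
can integrate by parts when $v$ has bounded support. By density, we get
\begin{equation}\label{Consistent}
\langle\sB u,v\rangle=\fb_D(u,v),\qquad\forall u\in\cW^\dagger,\ \forall v\in\cW_{-\beta}(D).
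\end{equation}

\begin{lemma}\label{LemFlux}
For all $u,v\in\cW^\dagger$, there holds
\begin{equation}\label{Flux}
\langle\sB u,v\rangle-\langle\sB v,u\rangle
=i\sum_{j=1}^{2P}\big(d_j(u)\,c_j(v)-c_j(u)\,d_j(v)\big).
\end{equation}
\end{lemma}
\begin{proof}
Call $q(u,v)$ the left-hand side. Both sides are bilinear and antisymmetric. By \eqref{Consistent},
both vanish if one argument is in $\cW_{-\beta}(D)$. They also vanish for two waves located at
opposite ends. It remains to consider two of the modes \eqref{Modes}, say $w=e^{i\eta x}\varphi$ and
$w_\ast=e^{i\eta_\ast x}\varphi_\ast$, at the same end. For any $\ell>2L$, Green's formula in
$(-\ell;\ell)\times I$ gives
\[
q(\chi^\pm w,\chi^\pm w_\ast)=\pm\int_I\big(w_\ast\,\partial_x\Delta w-\Delta w\,\partial_xw_\ast
+\partial_xw\,\Delta w_\ast-w\,\partial_x\Delta w_\ast\big)\big|_{x=\pm\ell}\,dy.
\]
The right-hand side is a constant multiple of $e^{\pm i(\eta+\eta_\ast)\ell}$, and yet it does not
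depend on $\ell$. So it is zero unless $\eta_\ast=-\eta$, that is $w_\ast=\overline{w}$. In that
case it equals $\pm4i\eta\int_I(\varphi''-\eta^2\varphi)\varphi\,dy=\mp i\,\mathrm{sgn}\,\eta$, by
\eqref{Modes}. Thus $q(\Phi_j,\overline{\Phi_j})=-i$, as required.
\end{proof}

We can now state and prove the main result of the section.

\begin{theorem}\label{ThmClamped}
Let $k>0$ be different from the thresholds $k_n$, and let $\beta>0$ satisfy \eqref{Beta}.\\[3pt]
1) The operator $\sB^\out$ is Fredholm of index zero, and $\ker\sB^\out=\ker\sB_{-\beta}$. If this
kernel is trivial, $\sB^\out$ is an isomorphism. Otherwise, let $z_1,\dots,z_d$ span it. Then
$f\in\cW_\beta(D)^\ast$ lies in the range of $\sB^\out$ if and only if
$\langle f,\overline{z_j}\rangle=0$ for $j=1,\dots,d$.\\[3pt]
2) For $j=1,\dots,2P$, there is $\Psi_j\in\ker\sB_\beta$, unique up to a trapped mode, of the form
\[
\Psi_j=\overline{\Phi_j}+\sum_{l=1}^{2P}s_{jl}\,\Phi_l+\tilde\Psi_j,\qquad
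\tilde\Psi_j\in\cW_{-\beta}(D).
\]
The scattering matrix $\mathbb{S}:=(s_{jl})$ is uniquely determined, symmetric and unitary.\\[3pt]
3) If $u\in\cW^\out$ solves $\sB^\out u=f$, then $c_j(u)=i\langle f,\Psi_j\rangle$ for
$j=1,\dots,2P$.
\end{theorem}
\begin{proof}
1) The operator $\sB^\out$ extends $\sB_{-\beta}$ to a space with $2P$ more dimensions. By
Proposition \ref{PropSwap} and (F2), it is Fredholm of index zero. If $\sB^\out u=0$, then
\eqref{Flux} with $v=\overline{u}$ gives $\sum_j|c_j(u)|^2=0$. So the kernel of $\sB^\out$ is
$\mathrm{Z}:=\ker\sB_{-\beta}$, a space which is stable under conjugation. Again by \eqref{Flux},
\begin{equation}\label{Ortho}
\langle\sB u,z\rangle=0,\qquad\forall u\in\cW^\dagger,\ \forall z\in\mathrm{Z}.
\end{equation}
Then (F3) shows that the range of $\sB^\out$ is the annihilator of $\mathrm{Z}$.

2) By \eqref{Ortho} and 1), there is $u_j\in\cW^\out$, unique modulo $\mathrm{Z}$, such that
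$\sB^\out u_j=-\sB\overline{\Phi_j}$. Set $\Psi_j:=\overline{\Phi_j}+u_j$. On $\cW^\dagger$, the
equations $\sB\Psi=0$ and $\sB_\beta\Psi=0$ are equivalent, by \eqref{Consistent} and density. This
proves existence and uniqueness. Applying \eqref{Flux} to $(\Psi_j,\Psi_l)$ gives $s_{lj}=s_{jl}$.
Applying it to $(\Psi_j,\overline{\Psi_l})$ gives $\sum_ms_{jm}\overline{s_{lm}}=\delta_{jl}$.

3) For the pair $(u,\Psi_j)$, identity \eqref{Flux} reads $\langle f,\Psi_j\rangle=-i\,c_j(u)$.
\end{proof}

\begin{remark}
The modal decomposition of the homogeneous solutions is now a consequence of the theorem. Indeed, by
Proposition \ref{PropSwap} and (F2), the transpose $\sB_\beta$ is Fredholm and
$\dim\ker\sB_\beta=\dim\ker\sB_{-\beta}+2P$. Hence
$\ker\sB_\beta=\spn(\Psi_1,\dots,\Psi_{2P})\oplus\ker\sB_{-\beta}$. Together with 2), this recovers
\cite[Thm.~5.3]{BCF}. For $\sO=\emptyset$, there is no trapped mode by Proposition \ref{PropStrip},
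so $\sB^\out$ is an isomorphism. This is \cite[Thm.~5.2]{BCF}.
\end{remark}

\section{Concluding remarks}\label{SecConclusion}

In the clamped case, the hole enters the computation of the index only through the G{\aa}rding
inequality and the compact embedding on $D_L$. In particular, both theorems hold for Lipschitz holes,
with the same proofs. About the non-real points of $\Lambda$, we used only condition \eqref{Beta}.
As in \cite{BCF}, we have excluded the threshold wavenumbers, and we have not addressed the existence
of trapped modes. The physical justification of the choice of outgoing waves is independent of the
two theorems, and can be found in \cite[\S6]{BCF}.

\section*{Appendix}

We state here the classical results used above. The first is the Paley-Wiener theorem for a strip,
see \cite[Thm.~I]{PaWi34} or \cite[\S VI.7]{Katz04}.

\medskip
\noindent\textbf{Theorem (Paley-Wiener).} \emph{Let $\mathrm{E}$ be a separable Hilbert space,
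$\beta>0$ and $g\in\mL^2(\R;\mathrm{E})$. Assume that $\hat g$ is the restriction to $\R$ of a
holomorphic function $U:\{|\Im\xi|<\beta\}\to\mathrm{E}$ such that
$\sup_{|\tau|<\beta}\int_\R\|U(t+i\tau)\|_{\mathrm{E}}^2\,dt<+\infty$. Then
$e^{\beta|x|}g\in\mL^2(\R;\mathrm{E})$.}

\medskip
\noindent The references treat $\mathrm{E}=\Cplx$. In general, apply the scalar case to the
coordinates of $g$ in an orthonormal basis and sum the Plancherel identities. This gives
$2\pi\int_\R e^{2\tau x}\|g\|_{\mathrm{E}}^2\,dx=\int_\R\|U(t+i\tau)\|_{\mathrm{E}}^2\,dt$ for
$|\tau|<\beta$, and one lets $\tau\to\pm\beta$.

\medskip
We also use the following properties of bounded operators between Hilbert spaces, see
\cite[Chap.~2]{McLe00}.
\begin{itemize}
\item[(F1)] The Fredholm property and the index are preserved by compact perturbations and by
composition with isomorphisms. A direct sum is Fredholm if and only if both summands are, and the
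indices add.
\item[(F2)] A bounded extension of a Fredholm operator to a space with $m$ more dimensions is
Fredholm, with index larger by $m$. The transpose of a Fredholm operator is Fredholm, and its kernel
is the annihilator of the range.
\item[(F3)] Let $B:\mathrm{X}\to\mathrm{Y}^\ast$ be Fredholm of index zero, with
$\mathrm{X}\subset\mathrm{Y}$. Assume that $\langle Bu,z\rangle=0$ for all $u\in\mathrm{X}$ and
$z\in\ker B$, which is automatic if $\mathrm{X}=\mathrm{Y}$ and $B$ is symmetric. Then the range of
$B$ is the annihilator of $\ker B$. Indeed, the first space is contained in the second, and both have
codimension $\dim\ker B$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BCF}
L.~Bourgeois, L.~Chesnel, and S.~Fliss.
On well-posedness of time-harmonic problems in an unbounded strip for a thin plate model.
\emph{Commun. Math. Sci.}, 17, 2019. Statements are numbered as in arXiv:1809.10950.

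\bibitem{BoHa20}
L.~Bourgeois and C.~Hazard.
On well-posedness of scattering problems in a Kirchhoff-Love infinite plate.
\emph{SIAM J. Appl. Math.}, 80(3):1546--1566, 2020.

\bibitem{Bunk95}
U.~Bunke.
A $K$-theoretic relative index theorem and Callias-type Dirac operators.
\emph{Math. Ann.}, 303:241--279, 1995.

\bibitem{Frie25}
M.~Fries.
The relative index theorem and a characterization of Fredholm operators.
arXiv:2511.06375, 2025.

\bibitem{GrLa83}
M.~Gromov and H.~B. Lawson.
Positive scalar curvature and the Dirac operator on complete Riemannian manifolds.
\emph{Publ. Math. IH\'ES}, 58:83--196, 1983.

\bibitem{Katz04}
Y.~Katznelson.
\emph{An introduction to harmonic analysis}.
Cambridge University Press, third edition, 2004.

\bibitem{KiSc}
A.~Kirsch and B.~Schweizer.
Periodic waveguides revisited: radiation conditions, limiting absorption principles, and the space
of bounded solutions.
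\emph{Math. Methods Appl. Sci.}, 2024. doi:10.1002/mma.10435.

\bibitem{Kond67}
V.~A. Kondratiev.
Boundary-value problems for elliptic equations in domains with conical or angular points.
\emph{Trans. Moscow Math. Soc.}, 16:227--313, 1967.

\bibitem{KoMR97}
V.~A. Kozlov, V.~G. Maz'ya, and J.~Rossmann.
\emph{Elliptic boundary value problems in domains with point singularities}.
American Mathematical Society, 1997.

\bibitem{LeNe58}
W.~Leighton and Z.~Nehari.
On the oscillation of solutions of self-adjoint linear differential equations of the fourth order.
\emph{Trans. Amer. Math. Soc.}, 89:325--377, 1958.

\bibitem{McLe00}
W.~McLean.
\emph{Strongly elliptic systems and boundary integral equations}.
Cambridge University Press, 2000.

\bibitem{NaPl94}
S.~A. Nazarov and B.~A. Plamenevsky.
\emph{Elliptic problems in domains with piecewise smooth boundaries}.
Walter de Gruyter, 1994.

\bibitem{PaWi34}
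R.~E. A.~C. Paley and N.~Wiener.
\emph{Fourier transforms in the complex domain}.
American Mathematical Society, 1934.

\end{thebibliography}

\end{document}
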